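\documentclass[11pt,a4paper]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Conv}{Conv}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Empty Monochromatic Simplices: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $S$ be a set of $n$ points in general position in $\R^d$, colored
  with $k$ colors, where $2\le k\le d$. Aichholzer, Fabila-Monroy, Hackl,
  Huemer and Urrutia proved that $S$ spans $\Omega(n^{d-k+1+2^{-d}})$
  empty monochromatic $d$-simplices if $k\ge3$, and $\Omega(n^{d-2/3})$
  if $k=2$. We derive both bounds from one short and elementary argument,
  which gives $\Omega(n^{d-k+1+1/(k+1)})$ in the whole range.

  As a supplement, we show that for $d\ge 3$ any $n$ points in general
  position in $\R^d$ have a triangulation with at least
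  $(d+\frac1{3d})n-O(1)$ simplices. This raises the bound to
  $\Omega(n^{d-k+2})$ for $4\le k\le d+1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S$ be a set of $n$ points in $\R^d$ in \emph{general position},
meaning that any $d+1$ or fewer of them are affinely independent, and let
each point have one of $k$ colors. A $d$-simplex with vertices in $S$ is
\emph{empty} if its interior contains no point of $S$, and
\emph{monochromatic} if its vertices have the same color. We ask how many
simplices must have both properties.

Without colors the minimum is $\Theta(n^d)$, by results of Katchalski and
Meir~\cite{km} and of B\'ar\'any and F\"uredi~\cite{bf}. Colors were
brought in by Devillers et al.~\cite{dhks}, who found arbitrarily large
$3$-colored planar sets with no empty monochromatic triangle. For two
colors in the plane, Aichholzer et al.~\cite{triangles} obtained
$\Omega(n^{5/4})$ such triangles, and Pach and T\'oth~\cite{pt} obtained
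$\Omega(n^{4/3})$. Bhattacharya et al.~\cite{almost} recently extended
the latter argument to planar triangles with few interior points.

In $\R^3$, Urrutia~\cite{urrutia} showed that large $4$-colored sets span
an empty monochromatic tetrahedron. Arbitrary dimensions were treated by
Aichholzer, Fabila-Monroy, Hackl, Huemer and Urrutia~\cite{simplices}.
Their main results are the lower bounds $\Omega(n^{d-k+1+2^{-d}})$ for
$3\le k\le d$ and $\Omega(n^{d-2/3})$ for $k=2\le d$
\cite[Theorems 29 and 33]{simplices}. The proof, the only one we know of,
involves five discrepancy lemmas for different ranges of $k$ and $d$, and
two separate peeling processes. It relies on the Lower and Upper Bound
Theorems for polytopes, the Erd\H{o}s--Szekeres Theorem and Dilworth's
Theorem.

In this paper we prove the bound $\Omega(n^{d-k+1+1/(k+1)})$ for all
$2\le k\le d$ (Theorem~\ref{thm:main}), using only basic convexity. It
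equals the bound of~\cite{simplices} for $k=2$ and is stronger for
$k\ge3$.

The overall plan is inherited. Playing an order lemma against a
discrepancy lemma is the idea of~\cite{triangles}. Rich points, and the
search for a long chain in a fan triangulation, come from~\cite{pt}. The
alternative between many simplices of one color and an unbalanced convex
set, and its transfer to higher dimensions by central projection, come
from~\cite{simplices}. Three changes make the proof short.
\begin{itemize}
\item Nothing is peeled. We apply the order lemma once, to the convex
  hull of the points that are not rich, so there are no invariants to
  maintain.
\item Our order lemma counts the simplices that triangulate this hull as
  part of its gain. We therefore need not bound the size of the hull, or
  the discrepancy of its pieces.
\item A count of facets gives one discrepancy lemma for all $k$ and $d$,
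  with no need for large triangulations or face numbers of polytopes.
\end{itemize}

Section~\ref{sec:prelim} fixes the notation and describes the projection.
Section~\ref{sec:packings} constructs many simplices with a common
vertex, Section~\ref{sec:lemmas} proves the Order and Discrepancy Lemmas,
and Section~\ref{sec:main} completes the proof.
Section~\ref{sec:large} is a supplement on which that proof does not
depend. It strengthens the auxiliary result of~\cite{simplices} on
triangulations with $dn+\Omega(\log n)$ simplices, and deduces a still
better bound for four or more colors. Table~\ref{tab:results} compares
the bounds.

\begin{table}[htb]
  \centering
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{r|c|c|c}
    & \cite{simplices} & Theorem~\ref{thm:main} & Theorem~\ref{thm:four}\\ \hline
    $k=2\le d$ & $\Omega(n^{d-2/3})$ & $\Omega(n^{d-2/3})$ & ---\\
    $k=3\le d$ & $\Omega(n^{d-2+2^{-d}})$ & $\Omega(n^{d-2+1/4})$ & ---\\
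    $4\le k\le d$ & $\Omega(n^{d-k+1+2^{-d}})$ & $\Omega(n^{d-k+1+1/(k+1)})$
      & $\Omega(n^{d-k+2})$\\
    $4\le k=d+1$ & $\Omega(n)$ & --- & $\Omega(n)$
  \end{tabular}
  \caption{Lower bounds for $n$ points in $\R^d$ with $k$ colors.}
  \label{tab:results}
\end{table}

\section{Preliminaries}\label{sec:prelim}

The integers $d$ and $k\ge2$ are fixed, and all constants may depend on
them. All point sets are finite and in general position. In particular,
no point lies on a hyperplane spanned by other points of its set, and we
use this without further mention.

\subsection{Simplices and Packings}

Simplices are full-dimensional unless we say otherwise. The
\emph{hull vertices} of a point set $R$ are the vertices of its convex
hull $\Conv(R)$, and its other points are its \emph{interior points}. A
\emph{packing} on $R$ is a family of simplices with vertices in $R$ whose
interiors are pairwise disjoint and contain no point of $R$. If $K$ is
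convex and $p\in K$, the \emph{cone of $K$ at $p$} is the union of the
rays from $p$ through the other points of $K$.

We use two standard constructions. To \emph{insert} a point $x$ into a
simplex $\sigma$ that has $x$ in its interior, replace $\sigma$ by the
simplices $\Conv(F\cup\{x\})$, where $F$ runs over the facets of
$\sigma$. These simplices tile $\sigma$. The \emph{pulling triangulation}
of a full-dimensional polytope $\Conv(R)$ from a point $p\in R$ consists
of the simplices $\Conv(F\cup\{p\})$, where $F$ runs over the facets of
$\Conv(R)$ not containing $p$. These simplices tile $\Conv(R)$, and their
cones at $p$ tile the cone of $\Conv(R)$ at $p$.

\subsection{Projections}

We will single out one color and merge the others. A \emph{red-blue set}
$S=R\cup B$ has red points $R$ and blue points $B$. We write $E(S)$ for
its number of empty simplices with only red vertices, and define its
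\emph{discrepancy}, which may be negative, by
\[
  \delta(S)=(k-1)|R|-|B|=k|R|-|S| .
\]
Every induction on the dimension will use the following lemma. It is a
version of the projection in~\cite{simplices}, with a choice of side
similar to the one in~\cite{balanced}.

\begin{lemma}\label{lem:project}
  Let $S$ be a red-blue set in $\R^d$, $d\ge3$, with $m\ge12$ red points.
  There are red-blue sets $S_1,\dots,S_\ell$ in $\R^{d-1}$, with
  $\ell\ge m/3$, such that:
  \begin{itemize}
  \item[(a)] each $S_i$ has at least $m/4$ red points, and
    $\delta(S_i)\ge(\delta(S)-k+1)/2$;
  \item[(b)] $E(S)\ge\frac12\sum_i E(S_i)$;
  \item[(c)] for each $i$ and each convex $C'\subseteq\R^{d-1}$ there is
    a convex $C\subseteq\R^d$ such that $S\cap C$ and $S_i\cap C'$ have
    the same number of points of each color.
  \end{itemize}
\end{lemma}

\begin{proof}
  Choose the vertical direction so that the points of $S$ have distinct
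  heights. At least $m/2-2\ge m/3$ red points $p$ have at least $m/4$ red
  points above them and at least $m/4$ below. Each such $p$ gives one set
  $S_i$, as follows. The horizontal hyperplane through $p$ bounds two
  open half-spaces, and the discrepancies of the parts of $S$ in them add
  up to $\delta(S)-k+1$. Let $H$ be the one with the larger discrepancy.
  Project $S\cap H$ from $p$ to a horizontal hyperplane in $H$, keeping
  the colors, and call the image $S_i$. Images are affinely independent
  whenever their preimages together with $p$ are. So the projection is
  injective on $S\cap H$, the set $S_i$ is in general position, and (a)
  holds.

  Let $\tau$ be an empty red simplex of $S_i$. The preimages of its
  vertices span with $p$ a red simplex, which is empty because its
  interior lies in $H$ and projects to the interior of $\tau$. As $p$ is
  its lowest or highest vertex, no simplex arises more than twice. This
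  gives (b). For (c), let $C$ be the set of all points of $H$ that
  project into $C'$.
\end{proof}

\section{Packings with a Common Vertex}\label{sec:packings}

In view of Lemma~\ref{lem:project}, the geometric work takes place in
dimension $k$. There, each point inside a simplicial cone contributes
$k-1$ simplices at the apex (compare~\cite[Lemma~6]{simplices}).

\begin{lemma}\label{lem:cone}
  Let $\sigma$ be a simplex with vertices in $R\subset\R^k$, let $\Gamma$
  be its cone at a vertex $p$, and let $A\subset R$ lie in the interior
  of $\Gamma$. Then $A$ and the vertices of $\sigma$ span $(k-1)|A|+1$
  simplices with vertex $p$ whose interiors are pairwise disjoint and
  avoid $A$. They lie in $\Gamma$, and they lie in $\sigma$ if
  $A\subset\sigma$.
\end{lemma}

\begin{proof}
  Project $A$ from $p$ to the facet of $\sigma$ opposite to $p$, and
  insert the images one by one. Each insertion replaces one
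  $(k-1)$-simplex by $k$ of them. We end with $(k-1)|A|+1$ tiles, none
  with an image in its interior. In each tile, replace the images among
  its vertices by the original points, and add the vertex $p$. The
  resulting simplex lies in the cone from $p$ over that tile, and the
  interiors of these cones are pairwise disjoint and avoid $A$. The last
  assertion holds by convexity.
\end{proof}

For an arbitrary set, half of the points do almost as well. If the hull
has many facets we pull, and if it has few, then a bounded number of
cones covers the set.

\begin{lemma}\label{lem:star}
  Let $R$ be a set of $m\ge4k$ points in $\R^k$. For at least $m/2$
  points $p\in R$ there is a packing on $R$ of at least $(k-1)m-4k^4$
  simplices, all with vertex $p$.
\end{lemma}

\begin{proof}
  Let $\Conv(R)$ have $f$ facets. Each has $k$ vertices, so at least
  $m/2$ points of $R$ lie on at most $2kf/m$ facets each. Let $p$ be such
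  a point.

  If $f\ge2km$, the pulling triangulation from $p$ has at least
  $f-2kf/m\ge f/2\ge km$ simplices. At most $m$ of them have a point of
  $R$ in their interior, and the others form the packing.

  If $f<2km$, then $p$ lies on fewer than $4k^2$ facets. We choose a set
  $Q\subseteq R$ of at most $4k^3$ points, including $p$, such that the
  cone of $\Conv(Q)$ at $p$ contains $R$. If $p$ is a hull vertex, take
  the vertices of the facets through $p$; these include the endpoints of
  all edges of $\Conv(R)$ at $p$. Otherwise take $p$ and, by
  Carath\'eodory's Theorem, the $k+1$ vertices of a simplex with $p$ in
  its interior. Now consider the cones at $p$ of the simplices in the
  pulling triangulation of $\Conv(Q)$ from $p$. Every point of
  $R\setminus Q$ is interior to one of them. Apply Lemma~\ref{lem:cone}
  to each cone and all points of $R$ in its interior. This gives a
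  packing of at least $(k-1)(m-4k^3)$ simplices.
\end{proof}

\section{The Order and Discrepancy Lemmas}\label{sec:lemmas}

\subsection{Order Lemma}

With $k+1$ apexes in place of one, we gain a power of $m$ beyond $k-1$
simplices per interior point. The partial orders in the proof are those
of~\cite{triangles,simplices}. The labeling is the one in Seidenberg's
proof~\cite{seidenberg} of the theorem on monotone subsequences.

\begin{lemma}[Order Lemma]\label{lem:order}
  Let $R$ be a set of $m\ge k+1$ points in $\R^k$, of which $\eta$ are
  interior points. There are $k+1$ hull vertices and a packing on $R$ of
  at least
  \[
    \max\left\{(k-1)\eta+\tfrac12\,m^{1/(k+1)},\ \frac{m}{k+1}\right\}
  \]
  simplices, each of which uses at least one of these vertices.
\end{lemma}

\begin{proof}
  Take the pulling triangulation of $\Conv(R)$ from a hull vertex $p$,
  and let it have $N$ simplices. It uses all hull vertices, so
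  $m-\eta\le(k+1)N$. For one of its simplices $\sigma$, a facet $F$ of
  $\sigma$, and points $x,y\in R$ interior to $\sigma$, write $y<_Fx$ if
  $y$ is interior to $\Conv(F\cup\{x\})$. This is a strict partial order.
  Let $r$ be the largest size of a chain over all $\sigma$ and $F$, with
  $r=0$ if $\eta=0$.

  Let $x\ne y$ be points of $R$ interior to $\sigma$. Inserting $x$ into
  $\sigma$ shows that $y<_Fx$ for some facet $F$. Likewise $x<_Gy$ for
  some facet $G$, and $G\ne F$. So if we fix $k$ of the $k+1$ facets of
  $\sigma$, any two points are comparable in one of the corresponding $k$
  orders. Label each point with the $k$ sizes of the longest chains that
  have it as their top element in these orders. Distinct points get
  distinct labels in $\{1,\dots,r\}^k$. Hence $\eta\le Nr^k$, and
  \begin{equation}\label{eq:gain}
    m\le Nr^k+(k+1)N\le(k+2)(N+r)^{k+1}\le\bigl(2(N+r)\bigr)^{k+1}.
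  \end{equation}

  Fix $\sigma$ and $F$ with a chain $x_1>_F\dots>_Fx_r$. Insert $x_1$
  into $\sigma$, and then each $x_{i+1}$ into $\Conv(F\cup\{x_i\})$. Now
  $N+kr$ simplices tile $\Conv(R)$, and each shares a vertex with
  $\sigma$. Indeed, the new ones keep at least $k-1\ge1$ vertices of $F$,
  and the old ones have the vertex $p$. Apply Lemma~\ref{lem:cone} to
  each tile, with such a shared vertex as the apex and with $A$ the set
  of points of $R$ interior to the tile. We obtain a packing of
  \[
    (k-1)(\eta-r)+(N+kr)=(k-1)\eta+N+r
  \]
  simplices, each using a vertex of $\sigma$. The first bound follows
  from~\eqref{eq:gain}, and the second from $m\le\eta+(k+1)N$.
\end{proof}

\subsection{Discrepancy Lemma}

A surplus of red points forces many empty red simplices.

\begin{lemma}[Discrepancy Lemma]\label{lem:discrepancy}
  For $2\le k\le d$ there are constants $c,\delta_0>0$ such that every
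  red-blue set $S$ in $\R^d$ with $m$ red points and
  $\delta(S)\ge\delta_0$ satisfies $E(S)\ge c\,m^{d-k+1}\delta(S)$.
\end{lemma}

\begin{proof}
  Since $(k-1)m\ge\delta(S)$, taking $\delta_0$ large makes $m$ large as
  well. We use induction on $d$.

  Let $d=k$. A blue point is interior to at most one simplex of a
  packing. So by Lemma~\ref{lem:star}, at least $m/2$ red points are each
  a vertex of at least $\delta(S)-4k^4\ge\delta(S)/2$ empty red
  simplices. Thus $E(S)\ge m\,\delta(S)/(4(k+1))$.

  Let $d>k$. The sets of Lemma~\ref{lem:project} have
  $\delta(S_i)\ge\delta(S)/3$. If $c'$ is the constant for dimension
  $d-1$, then
  $E(S)\ge\frac12\cdot\frac m3\cdot c'(m/4)^{d-k}\,\delta(S)/3$.
\end{proof}

\section{Empty Monochromatic Simplices for Two to $d$ Colors}
\label{sec:main}

We first show that if there are few empty red simplices, then some convex
set has a large surplus of blue points. This takes the place of
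\cite[Theorems 27, 28, 31 and 32]{simplices}.

\begin{theorem}\label{thm:alternative}
  For $2\le k\le d$ there is a constant $c>0$ such that every red-blue
  set $S=R\cup B$ in $\R^d$ with $m=|R|$ sufficiently large satisfies at
  least one of the following:
  \begin{itemize}
  \item[(i)] $E(S)\ge c\,m^{d-k+1+1/(k+1)}$;
  \item[(ii)] some convex set $C$ has $|B\cap C|\ge cm$ and
    $\delta(S\cap C)\le-c\,m^{1/(k+1)}$.
  \end{itemize}
\end{theorem}

\begin{proof}
  We use induction on $d$. Let $d=k$ and put $t=m^{1/(k+1)}$. Call a red
  point \emph{rich} if it is a vertex of at least $t/(8(k+1))$ empty red
  simplices. If at least $m/2$ red points are rich, then
  $E(S)\ge mt/(16(k+1)^2)$, and (i) holds.

  Otherwise let $K$ be the convex hull of the red points that are not
  rich, and let $C$ be the interior of $K$. The set $R\cap K$ has more
  than $m/2$ points, none of its hull vertices is rich, and its interior
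  points are those of $R\cap C$. Lemma~\ref{lem:order} gives a packing on
  $R\cap K$ of
  \[
    M\ge\max\left\{(k-1)|R\cap C|+\frac t4,\ \frac m{2(k+1)}\right\}
  \]
  simplices. Each uses one of $k+1$ fixed points that are not rich, so at
  most $t/8$ of them are empty. Their interiors are disjoint, lie in $C$
  and contain no red point. Therefore
  \[
    |B\cap C|\ge M-t/8 .
  \]
  It follows that $\delta(S\cap C)\le-t/8$ and, for large $m$, that
  $|B\cap C|\ge m/(4(k+1))$. So (ii) holds.

  Let $d>k$, and apply the induction hypothesis, with constant $c'$, to
  the sets $S_i$ of Lemma~\ref{lem:project}. If one of them satisfies
  (ii), then by (a) and (c) so does $S$, with constant $c'/4$. Otherwise
  they all satisfy (i), and by (b) we have
  $E(S)\ge\frac12\cdot\frac m3\cdot c'(m/4)^{d-k+1/(k+1)}$.
\end{proof}

A shortage of one color is a surplus of another, and this gives the main
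result.

\begin{theorem}\label{thm:main}
  Let $2\le k\le d$. Every $k$-colored set $S$ of $n$ points in general
  position in $\R^d$ spans $\Omega(n^{d-k+1+1/(k+1)})$ empty
  monochromatic $d$-simplices.
\end{theorem}

\begin{proof}
  Let $R$ be a largest color class, so that $|R|\ge n/k$, and let
  $B=S\setminus R$. Apply Theorem~\ref{thm:alternative}. In case (i) we
  are done. In case (ii), the largest color class $R'$ of $B\cap C$ has
  at least $|B\cap C|/(k-1)=\Omega(n)$ points. Let $S'$ be the set
  $S\cap C$, with $R'$ now regarded as red and everything else as blue.
  Then
  \[
    \delta(S')=k|R'|-|S\cap C|
    \ge\frac{|B\cap C|}{k-1}-|R\cap C|
    =\frac{-\delta(S\cap C)}{k-1}
    =\Omega\bigl(n^{1/(k+1)}\bigr).
  \]
  Lemma~\ref{lem:discrepancy} gives $E(S')=\Omega(n^{d-k+1+1/(k+1)})$.
  These simplices are monochromatic, and they are empty in $S$ because
  $C$ is convex.
\end{proof}

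For $k=2$ the exponent is $d-2/3$, and for $3\le k\le d$ we have
$1/(k+1)>2^{-d}$. Thus Theorem~\ref{thm:main} contains both main results
of~\cite{simplices}.

\section{Large Triangulations and Four or More Colors}\label{sec:large}

A \emph{triangulation} of a point set $R$ is a simplicial complex with
vertex set $R$ that covers $\Conv(R)$, and its \emph{size} is its number
of full-dimensional simplices. In this section $d\ge3$ and
$c_d=d(d+1)^2$. Here, and only here, we use Barnette's Lower Bound
Theorem~\cite{barnette}, in the following form: a simplicial $d$-polytope
with $h$ vertices has at least $dh-\binom{d+1}2$ edges. The first lemma
and its proof are from~\cite[Lemma~3]{simplices}, which follows the
strategy of~\cite{urrutia}. We include the argument for completeness.

\begin{lemma}\label{lem:convex}
  Every set of $h\ge d+1$ points in $\R^d$ without interior points has a
  triangulation of size at least $(d+1)h-c_d$.
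\end{lemma}

\begin{proof}
  For $h\le d(d+1)$ any triangulation will do. For larger $h$, the graph
  of the convex hull has average degree greater than $2d-1$, so some
  vertex $p$ has degree at least $2d$. Triangulate the other points by
  induction, and join $p$ to the facets it sees. The new simplices induce
  a triangulation of the vertex figure at $p$, which is a
  $(d-1)$-polytope with at least $2d$ vertices. List its
  $(d-1)$-simplices so that each after the first shares a facet with an
  earlier one. The first has $d$ vertices and each later one adds at most
  one, so there are at least $d+1$ of them.
\end{proof}

Inserting two points into a simplex gives $2d+1$ simplices. We observe
that one bistellar flip~\cite{lawson} always gives $d-2$ more.

\begin{lemma}\label{lem:flip}
  The vertices of a simplex $\sigma\subset\R^d$ together with two
  interior points $x,y$ have a triangulation of size $3d-1$.
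\end{lemma}

\begin{proof}
  Insert $x$ and then $y$. Say that $y$ is inserted into
  $\tau=\Conv(F\cup\{x\})$, where $F$ is the facet of $\sigma$ opposite
  to the vertex $v$. The segment from $y$ to $v$ avoids $F$, so it leaves
  $\tau$ through the relative interior of another facet $G$ of $\tau$.
  Both $\Conv(G\cup\{y\})$ and $\Conv(G\cup\{v\})$ belong to the
  triangulation, and their union is a convex bipyramid with diagonal
  $vy$. Replace these two simplices by the $d$ simplices
  $\Conv(G'\cup\{v,y\})$, where $G'$ runs over the facets of $G$. The
  boundary of the bipyramid is unchanged, and the size becomes
  $(2d+1)-2+d$.
\end{proof}

\begin{theorem}\label{thm:large}
  Every set of $n\ge d+1$ points in general position in $\R^d$, $d\ge3$,
  has a triangulation of size at least $(d+\frac1{3d})n-c_d$.
\end{theorem}

\begin{proof}
  Let there be $h$ hull vertices and $\eta$ interior points. Triangulate
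  the hull vertices with $N$ simplices as in Lemma~\ref{lem:convex}, so
  that $u:=N-dh+c_d\ge h$. As long as some simplex has two or more points
  in its interior, subdivide it by Lemma~\ref{lem:flip}, using two of
  them. Suppose this stops after $j$ steps. There are then $N+(3d-2)j$
  simplices, and each contains at most one of the $\eta-2j$ unused
  points. Hence $\eta\le N+3dj$, and
  \[
    n\le h+N+3dj\le(d+1)h+u+3dj\le3d(u+j).
  \]
  After inserting the unused points, the size is
  \[
    N+(3d-2)j+d(\eta-2j)=dn+u+(d-2)j-c_d\ge dn+\frac n{3d}-c_d .\qedhere
  \]
\end{proof}

\begin{theorem}\label{thm:four}
  Let $4\le k\le d+1$. Every $k$-colored set of $n$ points in general
  position in $\R^d$ spans $\Omega(n^{d-k+2})$ empty monochromatic
  $d$-simplices.
\end{theorem}

\begin{proof}
  Regarding a largest color class as red gives nonnegative discrepancy.
  So it suffices to show, by induction on $d\ge k-1$, that every red-blue
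  set $S$ in $\R^d$ with $m$ red points and $\delta(S)\ge-(k-1)$ has
  $E(S)=\Omega(m^{d-k+2})$. For $d=k-1$, triangulate the red points by
  Theorem~\ref{thm:large}. At least $\delta(S)+m/(3d)-c_d=\Omega(m)$ of
  the simplices are empty. For $d\ge k$, the sets of
  Lemma~\ref{lem:project} again have $\delta(S_i)\ge-(k-1)$, so
  $E(S)\ge\frac m6\cdot\Omega(m^{d-k+1})$.
\end{proof}

\section{Conclusions}

The two main bounds of~\cite{simplices} are cases of a single statement,
Theorem~\ref{thm:main}, whose proof needs only pulling, insertion and
central projection. For $d=k=2$ it is also a proof of the theorem of Pach
and T\'oth with no iteration. We have not improved the exponent for two
colors, and all the lower bounds stay below the upper bound $O(n^d)$
that comes from the uncolored problem.

Our arguments say nothing about $k\ge d+2$ colors. As noted
in~\cite{simplices}, for $d\ge3$ an empty monochromatic simplex would
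exist in every large set, for any fixed number of colors, if all point
sets had triangulations of superlinear size. Theorem~\ref{thm:large}
raises only the coefficient of $n$. In $\R^3$ it leaves the guaranteed
size between $\frac{28}9n-O(1)$ and the bound $O(n^{5/3})$ of
Brass~\cite{brass}.

\begin{thebibliography}{99}

\bibitem{triangles}
O.~Aichholzer, R.~Fabila-Monroy, D.~Flores-Pe\~naloza, T.~Hackl,
C.~Huemer, and J.~Urrutia.
Empty monochromatic triangles.
\emph{Comput. Geom.}, 42(9):934--938, 2009.

\bibitem{simplices}
O.~Aichholzer, R.~Fabila-Monroy, T.~Hackl, C.~Huemer, and J.~Urrutia.
Empty monochromatic simplices.
\emph{Discrete Comput. Geom.}, 51:362--393, 2014.
Statements are numbered as in arXiv:1210.7043.

\bibitem{bf}
I.~B\'ar\'any and Z.~F\"uredi.
Empty simplices in Euclidean space.
\emph{Canad. Math. Bull.}, 30:436--445, 1987.

\bibitem{barnette}
D.~Barnette.
A proof of the lower bound conjecture for convex polytopes.
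\emph{Pacific J. Math.}, 46:349--354, 1973.

\bibitem{almost}
B.~B. Bhattacharya, S.~Das, S.~S. Islam, A.~Mohapatra, I.~Paul, and S.~Sen.
On the number of almost empty monochromatic triangles.
arXiv:2601.18951, 2026.

\bibitem{brass}
P.~Brass.
On the size of higher-dimensional triangulations.
In \emph{Combinatorial and Computational Geometry}, MSRI Publications~52,
2005.

\bibitem{dhks}
O.~Devillers, F.~Hurtado, G.~K\'arolyi, and C.~Seara.
Chromatic variants of the Erd\H{o}s--Szekeres theorem on points in convex
position.
\emph{Comput. Geom.}, 26:193--208, 2003.

\bibitem{balanced}
J.~M. D\'iaz-Ba\~nez, R.~Fabila-Monroy, and J.~Urrutia.
A note on empty balanced tetrahedra in two colored point sets in $\R^3$.
arXiv:2002.10646, 2020.

\bibitem{km}
M.~Katchalski and A.~Meir.
On empty triangles determined by points in the plane.
\emph{Acta Math. Hungar.}, 51:323--328, 1988.

\bibitem{lawson}
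C.~L. Lawson.
Properties of $n$-dimensional triangulations.
\emph{Comput. Aided Geom. Design}, 3:231--246, 1986.

\bibitem{pt}
J.~Pach and G.~T\'oth.
Monochromatic empty triangles in two-colored point sets.
\emph{Discrete Appl. Math.}, 161(9):1259--1261, 2013.

\bibitem{seidenberg}
A.~Seidenberg.
A simple proof of a theorem of Erd\H{o}s and Szekeres.
\emph{J. London Math. Soc.}, 34:352, 1959.

\bibitem{urrutia}
J.~Urrutia.
Coloraciones, tetraedralizaciones, y tetraedros vac\'ios en coloraciones
de conjuntos de puntos en $\R^3$.
In \emph{X Encuentros de Geometr\'ia Computacional}, 2003.

\end{thebibliography}

\end{document}
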